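\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Zero-Rate Threshold of Online Deletions: With and Without Vanishing Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider binary communication against an online jammer, which may delete a fraction $p$ of the bits but must decide on each bit before seeing the next. Guruswami and Li left open whether stochastic encoders can sustain a positive rate as $p$ approaches the trivial limit $1/2$. We answer this question under two error criteria, and the answers are opposite. If the error probability must vanish, the capacity is zero for all $p$ above an absolute constant smaller than $1/2$. If any fixed error probability is tolerated, however small, the capacity is positive for every $p<1/2$. The codes that show this are explicit, run in polynomial time, and use $O(\log n)$ private random bits.
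\end{abstract}

\section{Introduction}
The online deletion channel was introduced by Guruswami and Li \cite{GL} as a model between random and worst-case synchronization errors. A jammer observes the transmitted bits one at a time and may delete a fraction $p$ of them. The receiver obtains the surviving bits with no indication of their positions. Communication is impossible for $p\geq 1/2$, since the jammer can keep copies of one symbol only, and the basic question is whether this limit can be approached. Against a jammer that sees the whole codeword in advance, Bukh, Guruswami and H{\aa}stad \cite{BGH} achieved positive rates for $p<\sqrt2-1$, and Guruswami, He and Li \cite{GHL} proved that $1/2$ cannot be approached. A reduction in \cite{GL} carries the latter conclusion over to the online jammer, provided that the encoder is deterministic. For stochastic encoders the question was left open in \cite{GL}, and to our knowledge it has remained so.

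Private randomness is known to matter against causal jammers \cite{CJL,DJLS}. For deletions, there is a further reason to expect it to matter. Bukh and Ma \cite{BM} constructed arbitrarily large sets of words, oscillating at different frequencies, that tolerate a deletion fraction arbitrarily close to $1/2$. Hence, in contrast to bit flips, a short message can be protected well beyond the threshold for long messages.

Related settings include oblivious deletions \cite{GL,CL}, list decoding \cite{GHS,CDR}, and independent random deletions (see the survey \cite{CR}). In particular, list decoding is possible at a positive rate for every $p<1/2$ \cite{GHS}. The difficulty near $1/2$ is therefore one of choosing among a few candidates.

In this work, we settle the question for both vanishing and fixed error probability. With vanishing error, the limit $1/2$ cannot be approached, even by stochastic encoders. With any fixed error probability, it can. Consequently, for $p$ just below $1/2$, a sequence of rates is compatible with vanishing error if and only if it tends to zero.

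Our proofs have parallels with the approach of Pereg and Steinberg \cite{PS} to the arbitrarily varying multiple access channel under constraints, which builds on \cite{CN,AC}. They observe that a constrained jammer can concentrate its budget on any short segment, and they replace operational time sharing by coded time sharing. Positivity is then decided by comparing the budget with the cost of the cheapest symmetrizing strategy, where that strategy may follow the time sharing sequence. They also let a zero-rate user assist by transmitting private randomness. In our problem, the analogue of the time sharing variable is the length of the runs. In the converse, the jammer guesses the profile of run lengths and follows it with a symmetrizing strategy that costs less than $1/2$. In the direct part, a zero-rate stream of private randomness selects the time sharing sequence, so that symmetrization is unlikely to be affordable.

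Several ingredients are borrowed. Measuring position by the number of ones, regularizing local statistics, and distinguishing zero-rich ``flags'' at equal and at separated scales are ideas of \cite{GHL}, where the attack needs both codewords in advance. Our inner words are those of \cite{BM}, used for list decoding as in \cite{GHS}, within a concatenation in the manner of \cite{SZ}. Hashing to prune a list is due to \cite{Lan}, and repeated hashing down to a short tag appears in interactive authentication \cite{GN}. What is new is a causal coupling of the true and the fake codeword in the converse, and, in the direct part, a chain of hashes whose last link controls the run lengths.

\section{Definitions and Previous Results}
We write $[i:j]=\{i,\ldots,j\}$ and $(z)_+=\max(z,0)$. Logarithms are to base $2$. For a string $x$, we denote its length by $|x|$, its first $i$ symbols by $x_{\leq i}$, and its $r$-fold repetition by $x^r$. A substring consists of consecutive symbols, whereas a subsequence need not.

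\subsection{Channel Description}
The input is $x\in\{0,1\}^n$ and the state sequence is $s\in\{0,1\}^n$. The output $y$ consists of the bits $x_i$ with $s_i=0$, in their original order. A \emph{deletion strategy} is a sequence of conditional distributions $q_i(s_i|x_{\leq i},s_{\leq i-1})$. Equivalently, it is a randomized procedure that keeps or deletes each bit before reading the next. A \emph{jammer under state constraint $p$} is a deletion strategy that never deletes more than $pn$ bits. It may depend on the code.

\subsection{Coding}
\begin{definition}[Code]
A code of length $n$ and rate $R$ consists of a set of at least $2^{nR}$ messages, a stochastic encoder that maps each message to a random word in $\{0,1\}^n$, and a decoding function on output strings. The randomness of the encoder is revealed to neither the jammer nor the decoder. The \emph{error probability} under state constraint $p$ is the probability of decoding a uniform message incorrectly, maximized over jammers.
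\end{definition}

\subsection{Capacity Under a State Constraint}
\begin{definition}
For $\xi>0$, let $C_\xi(p)$ be the supremum of rates for which codes with error probability at most $\xi$ exist for all large $n$. The \emph{capacity} is $C(p)=\inf_{\xi>0}C_\xi(p)$.
\end{definition}

\subsection{Related Work}
Let $p_{\rm adv}$ be the supremum of $p$ for which positive-rate codes can correct every pattern of $pn$ deletions.

\begin{theorem}[see \cite{BGH,GHL}]\label{theo:adv}
We have $\sqrt2-1\leq p_{\rm adv}<1/2$.
\end{theorem}

\begin{theorem}[see \cite{GL}]\label{theo:GL}
There is an absolute constant $\eta_0>0$ such that, for $p>1/(3-2p_{\rm adv})$ and $R>0$, every sufficiently long code of rate $R$ with a deterministic encoder has error probability at least $\eta_0$.
\end{theorem}

\begin{remark}
The jammer behind Theorem~\ref{theo:GL} learns the codeword from a prefix and then attacks with full knowledge of the future. A stochastic encoder defeats this plan, since its future remains random even when the message is known. Our proofs use neither of the two theorems above.
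\end{remark}

\section{Main Results -- Vanishing Error Probability}
Our first result answers the question of \cite{GL} under the usual error criterion.

\begin{theorem}\label{theo:conv}
There is an absolute constant $\eps_0>0$ with the following property. For every $R>0$ there is $\xi>0$ such that every sufficiently long code of rate $R$ has error probability at least $\xi$ under state constraint $1/2-\eps_0$. Hence,
\begin{equation}
C(p)=0\quad\text{for all } p\geq 1/2-\eps_0 .
\end{equation}
\end{theorem}

Appendix~\ref{app:conv} contains the proof, which rests on the two lemmas below.

\begin{remark}
Theorem~\ref{theo:conv} implies $p_{\rm adv}<1/2$, and reaches this conclusion with a weaker jammer and a larger class of codes. We do not determine the exact point at which $C(p)$ vanishes. It lies in $[\sqrt2-1,\,1/2-\eps_0]$, and our $\eps_0$ is extremely small.
\end{remark}

\subsection{Windows and Flags}
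A \emph{unit} is a string $0^a1$ with $a\geq0$. We consider words made of $N$ units, and index the units by $[1:N]$. For an interval $I$ of units, $|I|$ is the number of units and $Z(I)$ is the number of zeros. Set
\begin{equation}
K=2^{10},\qquad \ell_0=2^{28},\qquad \kappa=2^{-20},\qquad \kappa_1=\frac{1}{2K\ell_0}.
\end{equation}
A \emph{scale} is either $1$ or a power of two $\ell\geq\ell_0$. In the latter case we put $\kappa_\ell=\kappa$. The \emph{windows} at scale $\ell$ are the intervals $[i\ell+1:(i+1)\ell]$. A window $W$ is \emph{flagged} if $Z(W)\geq K\ell$ in the case $\ell\geq\ell_0$, and if $Z(W)\geq1$ in the case $\ell=1$.

If $I$ is a union of windows at scale $\ell$, let $\gamma_\ell(I)$ be the fraction of them that are flagged. For $\ell\geq \ell_0$, define also the truncated density of zeros,
\begin{equation}
\varphi_\ell(I)=\frac1{|I|}\sum_{W\subseteq I}\min\{Z(W),K\ell\}.
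\end{equation}
Merging two adjacent windows cannot decrease their contribution to this sum. It increases the contribution by at most $K\ell$, and only if one of them is flagged. Moreover, a window without zeros contributes nothing. Therefore,
\begin{equation}\label{eq:phi}
\varphi_\ell\leq\varphi_{2\ell}\leq\varphi_\ell+K\gamma_\ell,\qquad
\varphi_{\ell_0}\leq K\ell_0\gamma_1 .
\end{equation}

\subsection{Symmetrization}
\begin{definition}
Two distributions on words of $N$ units are \emph{$c$-symmetrizable} if there are deletion strategies, one for each, whose outputs have the same distribution, with expected length at least $(1+c)N$.
\end{definition}

Keeping the ones and deleting the zeros gives $c=0$. We need a surplus $c>0$ that does not depend on the rate. The customary attack, which matches the input against an independently drawn fake codeword, cannot provide it.

\begin{example}\label{ex:markov}
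Take two independent binary Markov chains of length $n$ that change symbol with probability $\theta$. Suppose that they are read causally to form a common subsequence. A match is followed by a mismatch with probability $2\theta(1-\theta)$, and a mismatch ends with probability $\theta$ per deleted bit. Thus each match costs at least $2(1-\theta)$ deletions on average, and the expected output length is at most $n/(2-\theta)+O(1)$. The fraction kept tends to $1/2$ as $\theta\to0$.
\end{example}

We therefore correlate the fake codeword with the true one. The following lemma does so within a single window.

\begin{lemma}[Window Coupling]\label{lemm:window}
There is an absolute constant $\Gamma$ such that, at every scale $\ell$, the distributions $\mu$ of a window with $\mu(\text{flagged})\geq\kappa_\ell/4$ can be divided into $\Gamma$ \emph{classes}, with any two distributions in one class being $(\kappa_1/4)$-symmetrizable.
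\end{lemma}

\begin{lemma}[Symmetrization]\label{lemm:symm}
There is an absolute constant $c\in(0,10^{-3})$ such that for every scale $b\geq\ell_0$ there are integers $N_0$ and $D$ with the following property. If $N_0$ divides $N$, then the words of $N$ units with $\varphi_b([1:N])\geq0.99$ can be divided into at most $D$ \emph{types}, so that among any $D$ distributions supported on one type, some two are $c$-symmetrizable.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:window} and~\ref{app:symm}. A type plays the part of the time sharing sequence, as it tells the jammer which strategy to use in each segment. The scale $b$ depends on the rate. This affects the number of types, and hence the chance of guessing the type, but it does not affect the surplus $c$.

\section{Main Results -- Fixed Error Probability}
Our second result shows that the dependence of $\xi$ on $R$ in Theorem~\ref{theo:conv} is unavoidable.

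\begin{theorem}\label{theo:ach}
For every $\xi\in(0,1/2)$,
\begin{equation}
C_\xi(p)>0\quad\text{if and only if}\quad p<1/2 .
\end{equation}
For $p<1/2$, a positive rate is achieved by codes that use $O(\log n)$ private random bits, and whose construction, encoding and decoding take time polynomial in $n$. The error probability is at most $\xi$ for every message, even if the jammer knows the message.
\end{theorem}

The proof, in Appendix~\ref{app:ach}, uses the codebook and the decoding rule described below.

\begin{coro}
Let $1/2-\eps_0\leq p<1/2$. Codes of rates $R_n$ with vanishing error probability exist if and only if $R_n\to0$. In particular, $C(p)=0<C_\xi(p)$ for every $\xi>0$, so the strong converse fails.
\end{coro}

Necessity is Theorem~\ref{theo:conv}. Sufficiency follows from Theorem~\ref{theo:ach} by letting $\xi$ decrease slowly with $n$.

\begin{remark}
By Theorems~\ref{theo:adv} and~\ref{theo:GL}, deterministic encoders of positive rate have error probability at least $\eta_0$ when $p$ is close to $1/2$. Theorem~\ref{theo:ach} shows that $O(\log n)$ private bits remove this error floor. The rates that we obtain are very small, and the degree of the polynomial running time depends on $p$ and $\xi$.
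\end{remark}

\subsection{Codebooks}\label{sec:code}
Fix $p<1/2$ and $\xi$. Let $\delta\leq(1/2-p)/10$ be a power of $1/2$, and put $k=1/\delta$. The codeword consists of $F$ \emph{frames} of length $\Lambda$, so that $n=F\Lambda$. Time $t$ refers to the instant after bit $t$.

\emph{Tags:} There are $h$ levels. At level $v$, the codeword is divided into $k_v$ equal \emph{slots}, each a union of frames, and we use a field with $q_v$ elements. Let $q\geq32$ be a power of two with $q\geq128k^4\log q/(\delta^4\xi)$. Let $k_1=k$, let $q_1$ be the least power of two with $q_1\geq n^2$, and set
\begin{equation}
k_v=2^{h-v}k,\qquad q_v=q^{2^{h-v}},\qquad v\in[2:h].
\end{equation}
Here $h\geq2$ is the least integer for which $q_2\geq\log^2n$. Note that $\sum_v1/k_v\leq3\delta$.

Every slot $(s,t]$ has an \emph{input}, which is a binary string $a$. At level $1$ the input is the message. At level $v\geq2$ it is the list of level-$(v-1)$ tags drawn up to and including time $s$. If $t<n$, then at time $t$ the encoder draws a fresh uniform \emph{key} $r$ from the field of level $v$, and forms the \emph{tag}
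\begin{equation}
\big(r,\ \psi_r(a)\big),\qquad \psi_r(a)=\sum_{i=1}^{|a|} a_ir^{i-1}.
\end{equation}
Two distinct inputs for a slot have the same value of $\psi_r$ for fewer than $|a|$ keys.

The tags of level $v$ occupy at most $n_v=2k_v\log q_v$ bits, and we put $n_0=n$. For large $n$,
\begin{equation}\label{eq:q}
q_v\geq\frac{16k_v^3\,n_{v-1}}{\delta^4\xi},\qquad v\in[1:h].
\end{equation}
For $v=1$ this is immediate. For $v=2$ it holds since $k_2=O(\log\log n)$ and $n_1=O(\log n)$. For $v=h-i\geq3$, the right side equals $32^i\cdot128k^4\log q/(\delta^4\xi)\leq q^{i+1}\leq q_v$. All the tags together occupy $O(\log n)$ bits.

\emph{Labels:} The message is encoded by a Reed--Solomon code of length $F$ and dimension $d=\lfloor\delta^7F/16\rfloor$ over the field with $q_1$ elements. The \emph{label} of frame $f$ consists of $f$, the $f$th Reed--Solomon symbol, and all tags drawn by the time the frame begins. We represent labels by $T=\Theta(\log n)$ bits.

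Let $\eta=\delta^3/8$ and $Q=8^{1/\eta}$. We assign to each label an \emph{outer word} in $[1:Q]^T$, so that distinct outer words have no common subsequence of length $\eta T$ or more. A greedy choice succeeds in polynomial time, since each chosen word excludes at most $4^TQ^{T-\eta T}=Q^T/2^T$ words.

\emph{Time Sharing:} We call the $k$ slots of level $h$ \emph{epochs}. The \emph{band} of a label is its list of level-$h$ tags, padded to length $k$ with a symbol $\bot$. Order the tags arbitrarily, let $\bot$ precede all of them, and number the bands lexicographically by $[0:G-1]$. The number $G=(q^2+1)^k$ does not depend on $n$. With $\rho=8/\delta$ and $B=2\rho^{GQ}$, the inner words are
\begin{equation}
w_j=\big(0^{\rho^j}1^{\rho^j}\big)^{B/(2\rho^j)},\qquad j\in[1:GQ].
\end{equation}
A label with band $\beta$ and outer word $(e_1,\ldots,e_T)$ is transmitted as the frame
\begin{equation}
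w_{\beta Q+e_1}\,w_{\beta Q+e_2}\cdots w_{\beta Q+e_T},
\end{equation}
of length $\Lambda=TB$. Thus a larger band has longer runs. The rate is $d\log q_1/n=\Omega(1)$.

\begin{lemma}[Codebook Properties]\label{lemm:code}
The following hold.
\begin{enumerate}[1)]
\item Let $z$ be a substring of a concatenation of words $w_j$ with $j\leq j_0$, and let $z'$ be a substring of a concatenation of words $w_j$ with $j>j_0$. Then every common subsequence of $z$ and $z'$ has length at most $|z|/2+|z'|/(2\rho)+\rho^{j_0}$.
\item Every string of length $(1/2+\delta)\Lambda$ is a subsequence of the frames of fewer than $8/\delta^2$ labels.
\end{enumerate}
\end{lemma}
We prove Lemma~\ref{lemm:code} in Appendix~\ref{app:code}.

\begin{example}
The words $w_1^{2r}w_2^{r}$ and $w_2^{r}w_1^{2r}$ have the common subsequence $w_2^{2r}$, which is two thirds of their length. The jammer gains because the word with the shorter runs changes along the way. With lexicographic bands, the first tag on which two codewords differ fixes this order for the rest of the transmission.
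\end{example}

\subsection{Decoding Rule}
Given the output $y$, a \emph{probe} is a substring of length $(1/2+\delta)\Lambda$ that starts right after a multiple of $\delta\Lambda$. Let $\mathcal L(u)$ be the set of labels whose frame contains, as a subsequence, some probe lying within $y_{\leq u}$. Lemma~\ref{lemm:code} gives
\begin{equation}\label{eq:labels}
|\mathcal L(u)|\leq 8F/\delta^3 .
\end{equation}

Consider a slot $(s,t]$ of level $v$ and a possible input $a$. A label of a frame in this slot \emph{agrees} with $a$ if it contains the correct Reed--Solomon symbol of $a$ (for $v=1$), or if its level-$(v-1)$ tags up to time $s$ form $a$ (for $v\geq2$). We say that $y_{\leq u}$ \emph{supports} $a$ if $\mathcal L(u)$ contains labels agreeing with $a$ for at least $\delta F/k_v$ distinct frames of the slot.

A \emph{candidate} is a codeword $x$, specified by a message and keys, together with an embedding of $y$ as a subsequence of $x$. We write $u(t)$ for the number of output symbols embedded in $x_{\leq t}$.

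\begin{definition}[Decoder]\label{def:dec}
A candidate is \emph{valid} if the following holds for every slot $(s,t]$ with $t<n$, where $a$ and $r$ are the candidate's input and key for that slot: no $a'\neq a$ supported by $y_{\leq u(t)}$ satisfies $\psi_r(a')=\psi_r(a)$. The decoder outputs the message of a valid candidate, if there is one.
\end{definition}

In words, a key must separate the candidate from all the competitors that were visible in the output before this key was drawn.

\begin{lemma}[Unique Decoding]\label{lemm:dec}
For large $n$, the following hold.
\begin{enumerate}[1)]
\item In each slot of level $v$, the output supports at most $16k_v/\delta^4$ inputs.
\item If a candidate embeds a substring of $y_{\leq u}$ of length at least $(1/2+3\delta)n/k_v$ within a slot of level $v$, then $y_{\leq u}$ supports its input for that slot.
\item If $|y|\geq(1/2+8\delta)n$, then all valid candidates have the same message.
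\end{enumerate}
\end{lemma}
We prove Lemma~\ref{lemm:dec} in Appendix~\ref{app:dec}.

\appendices

\section{Proof of Lemma~\ref{lemm:window}}\label{app:window}
For $\ell=1$, one class suffices. Keep the one, keep the first zero with probability $\kappa_1/(4\mu(\text{flagged}))$, and delete the other zeros. The output is $01$ with probability $\kappa_1/4$ and $1$ otherwise, regardless of $\mu$.

Now let $\ell\geq\ell_0$, and let $Z$ be the number of zeros in the window. Since $\mu(Z\geq 32\cdot32\ell)\geq\kappa/4>2^{-31}$, there is $j\in[1:31]$ with
\begin{equation}\label{eq:half}
\mu\big(Z\geq32(j+1)\ell\big)\geq\tfrac12\,\mu\big(Z\geq32j\ell\big).
\end{equation}
Call the $32j\ell$-th zero the \emph{trigger}. When it exists, let $\tau\in[0:\ell-1]$ be the number of ones before it, and let $V$ be the number of zeros after it. Put $w=\ell/\ell_0$, and divide the range of $\tau$ into the cells $[iw:(i+1)w-1]$, $i\in[0:\ell_0-1]$. Let $\nu_i$ be the probability of a trigger in cell $i$, and let $\nu_i^+$ be the probability of a trigger in cell $i$ with $V\geq32\ell$.

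We have $\sum_i\nu_i^+\geq\kappa/4$, and (\ref{eq:half}) gives $\sum_i\nu_i^+\geq\frac12\sum_i\nu_i$. Hence the cells with $\nu_i^+\geq\nu_i/4$ carry at least half of $\sum_i\nu_i^+$. On these cells, let $\lambda_i$ be $\nu_i$ rounded down to a multiple of $\kappa/(16\ell_0)$. On the other cells, let $\lambda_i=0$. Then $\sum_i\lambda_i\geq\kappa/16$. The \emph{class} of $\mu$ is the vector $(\lambda_i)$, and the number of classes is bounded by an absolute constant.

Let $\mu$ and $\mu'$ have the same class. We describe the strategy for $\mu$; the other is symmetric. Draw $U$ uniformly from $[1:2w]$. By default, delete all the zeros and the first $U$ ones, keep the next $\ell-2w$ ones, and delete the rest. If the trigger occurs in cell $i$ and
\begin{equation}\label{eq:jitter}
\tau-U\in[(i-1)w:iw-1],
\end{equation}
then \emph{switch} with probability $\lambda_i/\nu_i$. After a switch, delete all remaining ones and keep the next zeros, up to a maximum of $V'$. Here $V'$ is drawn independently from the distribution of $V$ under $\mu'$, given a trigger in cell $i$.

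For every $\tau$ in cell $i$, the event (\ref{eq:jitter}) has probability $1/2$, and given this event, $\tau-U$ is uniform on the indicated interval. Thus a switch in cell $i$ has probability $\lambda_i/2$, and the output is then
\begin{equation}
1^{\min\{(\tau-U)_+,\ \ell-2w\}}\ 0^{\min\{V,V'\}},
\end{equation}
where $\tau-U$, $V$ and $V'$ are conditionally independent. Without a switch, the output is $1^{\ell-2w}$. This distribution is symmetric in $\mu$ and $\mu'$.

A switch has total probability at least $\kappa/32=2^{-25}$. Given a switch, $\E\min\{V,V'\}\geq32\ell/16=2\ell$. The expected output length is therefore at least $\ell-2w+2^{-25}\ell\geq(1+2^{-26})\ell$, which exceeds $(1+\kappa_1/4)\ell$. \qed

\section{Proof of Lemma~\ref{lemm:symm}}\label{app:symm}
Let $\alpha=\kappa_1/(4\Gamma)$, and let $H$ be a power of two with $H\geq32/(\alpha^4\kappa_1)$. In particular, $H\geq2^{27}$. We prove the lemma with
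\begin{equation}
c=\frac{1}{40K}\cdot\frac{\alpha^4\kappa_1}{32}.
\end{equation}

\subsection*{Part 1: Types}
Let $N_0=bH^{J}$, where $J$ is a large integer depending on $b$. For an interval $I$, let $\Phi(I)$ be the vector whose entries are $\varphi_\ell(I)/K$ and $\gamma_\ell(I)$, over all scales $\ell\leq b$ at which they are defined. It has at most $2\log b$ entries, each in $[0,1]$. For $j\in[0:J]$, divide $[1:N]$ into $H^j$ equal intervals, and let $e_j$ be the average of $\|\Phi\|_2^2$ over them. Since $0\leq e_j\leq2\log b$, some $j<J$ satisfies $e_{j+1}-e_j\leq2\log b/J$.

Call the intervals of this level \emph{segments}, and call the $H$ subintervals of a segment its \emph{children}. The vector of a segment $A$ is the average of the vectors of its children $I$. Hence $e_{j+1}-e_j$ is the average of $\|\Phi(I)-\Phi(A)\|_2^2$. A segment is \emph{regular} if $\|\Phi(I)-\Phi(A)\|_\infty\leq\kappa_1/2$ for all its children. The fraction of irregular segments is at most $8H\log b/(J\kappa_1^2)$, and we choose $J$ so that this is at most $0.04/K$.

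Since $\varphi_b([1:N])\geq0.99$ and $\varphi_b\leq K$, a fraction at least $0.09/K$ of the segments have $\varphi_b\geq0.9$. Hence a fraction at least $0.05/K$ are regular and have $\varphi_b\geq0.9$. We give each such segment $A$ a color and a scale.
\begin{enumerate}[a)]
\item If $\gamma_\ell(A)\geq\kappa_\ell$ for some scale $\ell\leq b$, then $A$ is \emph{green}, and its scale is the least such $\ell$. Each of its children has $\gamma_\ell\geq\kappa_\ell/2$.
\item Otherwise, $A$ is \emph{blue}. By (\ref{eq:phi}), $\varphi_{\ell_0}(A)\leq1/2$, and each doubling of the scale increases $\varphi_\ell(A)$ by at most $K\kappa<0.01$. The scale of $A$ is the least $\ell\geq\ell_0$ with $\varphi_\ell(A)\geq0.75$, so that $\varphi_\ell(A)\leq0.76$. Each of its children has
\begin{equation}\label{eq:blue}
0.74\leq\varphi_\ell\leq0.77,\qquad\varphi_b\geq0.89 .
\end{equation}
\end{enumerate}
The \emph{type} of a word records $j$, the colored segments, and their colors and scales. Let $D$ exceed both the number of types and $\Gamma^{H^J}$. It depends only on $b$.

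For a given type, one of the two colors covers a fraction at least $1/(40K)$ of the segments. We attack the segments of that color, and in all other segments we keep exactly the ones. It suffices to obtain an expected output length of at least $(1+\alpha^4\kappa_1/32)|A|$ in each attacked segment $A$. Below, $\ell$ is the scale of $A$, and $S=|A|/\ell$ is its number of windows.

\subsection*{Part 2: Blue Segments}
Here any two distributions on the type will do. We describe a procedure that reads two words of the type, decides on each bit before reading the next bit of the same word, and outputs a common subsequence. A jammer facing one distribution runs it with an independent sample from the other, so the two outputs have the same distribution.

Put $E=S/(64K)$ and $\sigma=100S/H$. The procedure has two phases. In a phase, one word is the \emph{driver} and advances by $S/4$ windows. The other is the \emph{passenger} and advances by $S/4+E+\sigma$ windows. The roles are exchanged in the second phase. The two words are then aligned again, and we match the ones in the remaining $S/2-E-\sigma$ windows.

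At the start of a phase, draw $s$ uniformly from $[0:\sigma-1]$. The passenger discards $s$ windows now and $\sigma-s$ windows at the end of the phase. Each driver window is paired with the next passenger window, and their ones are matched. If the driver reads the $K\ell$-th zero of its window, then the passenger discards the rest of its own window, and no further ones of this driver window are kept.

Whenever the count of zeros in the current driver window reaches a positive multiple of $K\ell$, a \emph{round} begins, unless $E$ rounds have already been held in this phase. The round uses a fresh passenger window $W'$, and a \emph{batch} consisting of the next $K\ell$ zeros of the driver window, or all its remaining zeros if there are fewer. Zeros are matched until $W'$ or the batch is exhausted, and the rest of both is discarded. A round with a full batch outputs $\min\{Z(W'),K\ell\}$ zeros.

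The driver's $S/4$ windows include whole children with at least $S/5$ windows in total. On a child $I$, (\ref{eq:blue}) gives
\begin{equation}
\sum_{W\subseteq I}\big(Z(W)-K\ell\big)_+=Z(I)-|I|\varphi_\ell(I)\geq|I|\big(\varphi_b(I)-\varphi_\ell(I)\big)\geq0.12|I| .
\end{equation}
A window offers $\lfloor Z(W)/(K\ell)\rfloor\geq(Z(W)-K\ell)_+/(K\ell)$ rounds. Thus at least $0.024S/K\geq E$ rounds are offered, and exactly $E$ are held. Fewer than $\kappa S$ driver windows are flagged, so at most $\kappa S$ rounds lack a full batch.

In any given round, the index of $W'$ equals $s$ plus a number determined by the driver alone. Hence $W'$ is uniform over $\sigma$ consecutive windows of the segment, which include at least $99$ whole children. By (\ref{eq:blue}), a round with a full batch outputs at least $0.99\cdot0.74\,\ell\geq0.73\,\ell$ zeros on average. The expected output length in the segment is therefore at least
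\begin{equation}
\ell\Big[2\big(\tfrac S4-\kappa S\big)+1.46(E-\kappa S)+\tfrac S2-E-\sigma\Big]
=\ell\big[S+0.46E-3.46\kappa S-\sigma\big]\geq(1+2^{-19})|A| ,
\end{equation}
which is more than required.

\subsection*{Part 3: Green Segments}
Let $P$ be a distribution on the type. For a window $i$ of a green segment, let $\mu_i$ be its conditional distribution under $P$, given the preceding units. In each child, the average of $\E\,\mu_i(\text{flagged})$ is at least $\kappa_\ell/2$. Hence the expected fraction of windows with $\mu_i(\text{flagged})\geq\kappa_\ell/4$ is at least $\kappa_\ell/4\geq\kappa_1/4$. Some class of Lemma~\ref{lemm:window} therefore occurs in an expected fraction at least $\alpha$ of the windows of the child. Fix such a class and call it \emph{designated}.

There are at most $\Gamma^{H^J}<D$ ways to designate classes for all the children. Thus, among $D$ distributions, there are two, $P$ and $P'$, with the same designation.

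\emph{Coupling:} We generate words $X$ and $X'$ and a common output jointly, from left to right. In a green segment with $L=S/H$ windows per child, draw a shift $s$ uniformly from $[-(L-1):L-1]$. Pair window $i$ of $X$ with window $i+s$ of $X'$ whenever both lie in the segment, and delete the unpaired windows. A \emph{step} reveals a pair of windows, an unpaired window, or a segment of both words that is not green.

A pair is \emph{eligible} if its windows lie in the same child and both conditional distributions have the designated class. This is known before the pair is revealed. An eligible pair is \emph{coupled} with probability $\pi=\alpha^2$, by a fresh coin. In that case, draw an output from the common output distribution of Lemma~\ref{lemm:window}. Then draw the two windows independently, each conditioned on its strategy producing this output. In every other step, draw the new pieces independently from their conditional distributions. A pair that is not coupled outputs its ones.

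Given the whole history, each new piece has the conditional distribution prescribed by $P$ or $P'$. Hence $X\sim P$ and $X'\sim P'$. A jammer facing $X$ can realize this joint distribution causally. It samples $X'$ itself, and in a coupled step it first applies the strategy of Lemma~\ref{lemm:window} to the true window, and then draws the window of $X'$ given the resulting output. A jammer facing $X'$ does the same with the roles exchanged. Their outputs thus have the same distribution.

\emph{Near Independence:} It remains to show that the earlier couplings do not destroy the supply of eligible pairs. The argument is a martingale form of the tensorization of maximal correlation \cite{Wit}. Condition on all the shifts, and let $f(X)$ and $f'(X')$ be indicators. Let $\Delta_m$ and $\Delta_m'$ be the increments of their conditional expectations at step $m$. Given the history, $\Delta_m$ is a centered function of the new piece of $X$ alone, and likewise for $\Delta_m'$. The two new pieces are drawn from a mixture that gives weight at least $1-\pi$ to the product distribution, and the remaining weight to a coupling with the same marginals. Therefore $|\E\,\Delta_m\Delta'_m|\leq\frac\pi2\E(\Delta_m^2+\Delta_m'^2)$, and summing over $m$ gives
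\begin{equation}\label{eq:cov}
\big|\mathrm{Cov}\big(f(X),f'(X')\big)\big|\leq\frac\pi2\big(\mathrm{Var}\,f(X)+\mathrm{Var}\,f'(X')\big)\leq\frac\pi4 .
\end{equation}

Let $p_i$ and $p'_i$ be the probabilities, under $P$ and $P'$, that window $i$ has the designated class. Any two windows $i,i'$ of one child are paired with probability $1/(2L-1)$. By (\ref{eq:cov}), the expected number of eligible pairs in a child is at least
\begin{equation}
\frac1{2L-1}\sum_{i,i'}\Big(p_ip'_{i'}-\frac\pi4\Big)\geq\frac{L^2(\alpha^2-\pi/4)}{2L}\geq\frac{\alpha^2L}4 .
\end{equation}
Each coupled pair gains at least $\kappa_1\ell/4$ on average, while the shift loses fewer than $L\ell=|A|/H$ ones. The expected output length in the segment is thus at least
\begin{equation}
\Big(1+\frac{\alpha^4\kappa_1}{16}-\frac1H\Big)|A|\geq\Big(1+\frac{\alpha^4\kappa_1}{32}\Big)|A| .
\end{equation}
This proves the lemma. \qed

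\section{Proof of Theorem~\ref{theo:conv}}\label{app:conv}
Let $\eps_0=c/12$ and $\bar n=\lceil(1/2+\eps_0)n\rceil$. Given $R$, choose a scale $b\geq\ell_0$ such that the binary entropy of $2/b$ is less than $R/2$, and take $N_0$ and $D$ from Lemma~\ref{lemm:symm}. For large $n$, choose a multiple $N$ of $N_0$ with $(1/2+\eps_0)n<N\leq(1/2+2\eps_0)n$.

Call a codeword \emph{balanced} if it has fewer than $\bar n$ copies of each symbol. We append ones to a balanced codeword until it has $N$ ones. The padded word consists of $N$ units. It has between $0.999N$ and $2N$ zeros, and at most $3\eps_0n$ of its ones are appended.

Any deletion strategy on padded words yields a jammer, as follows. Follow the strategy until $\bar n$ bits have been kept, and delete the rest; however, if $n-\bar n$ deletions have been made at any point, keep all remaining bits. This obeys the state constraint $1/2-\eps_0$. Say that the strategy \emph{succeeds} if its output has length at least $(1+c/2)N$. This length is at least $\bar n+3\eps_0n$. Hence, on success, the jammer delivers exactly the first $\bar n$ symbols of the strategy's output.

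Divide the codewords into at most $D+3$ categories: those with at least $\bar n$ zeros, those with at least $\bar n$ ones, the balanced ones with $\varphi_b([1:N])<0.99$, and the types of Lemma~\ref{lemm:symm}. Some category has probability at least $1/(D+3)$ under a uniform message.

\subsection*{Case A}
Suppose that it is one of the first three. In the first two, the jammer can produce the fixed output $0^{\bar n}$ or $1^{\bar n}$. In the third, use the following strategy in each window at scale $b$: keep the ones until the $Kb$-th zero has been read, and from then on keep only the zeros. At most $2N/(Kb)$ windows are flagged, so at most $2N/K$ ones are lost. The number of zeros kept is
\begin{equation}
\sum_W\big(Z(W)-Kb\big)_+\geq0.999N-0.99N=0.009N .
\end{equation}
The output has length at least $1.007N$, so the strategy succeeds. It also has at most $2n/b$ runs.

In all three cases, with probability at least $1/(D+3)$, the channel output lies in a fixed set of at most $2\cdot2^{nR/2}$ strings. The probability of receiving one of these strings and decoding correctly is at most $2\cdot2^{-nR/2}$. Hence the error probability is at least $1/(D+3)-o(1)$.

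\subsection*{Case B}
Suppose that the category is a type. Each message has probability at most $2^{-nR}$. For large $n$, we can therefore find $D$ disjoint sets of messages such that, for each set, the event that the message is in this set and the codeword has this type has probability at least $\omega=1/(2D(D+3))$. Condition the padded codeword on each of these $D$ events. By Lemma~\ref{lemm:symm}, two of the resulting distributions are $c$-symmetrizable. Let $\mathcal M$ and $\mathcal M'$ be their message sets.

The common output has expected length at least $(1+c)N$, and its length never exceeds $3N$. Hence it succeeds with probability at least $c/4$. Let $\nu$ be the distribution of its first $\bar n$ symbols restricted to success, a measure of mass at least $c/4$. The jammer chooses between the two strategies by a fair coin. Writing $g$ for the decoder, the error probability is at least
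\begin{equation}
\frac\omega2\Big[\nu\big(g(y)\notin\mathcal M\big)+\nu\big(g(y)\notin\mathcal M'\big)\Big]\geq\frac{\omega c}8 ,
\end{equation}
since $\mathcal M$ and $\mathcal M'$ are disjoint. In both cases the bound depends only on $R$. \qed

\section{Proof of Lemma~\ref{lemm:code}}\label{app:code}
\subsection*{Part 1}
In any substring of $z$, the numbers of zeros and ones differ by at most $\rho^{j_0}$. The string $z'$ has at most $|z'|/\rho^{j_0+1}+2$ runs. The symbols that a common subsequence takes from different runs of $z'$ are matched within disjoint substrings of $z$. A substring of length $m$ supplies at most $(m+\rho^{j_0})/2$ equal symbols. Summing over the runs gives the bound.

In particular, distinct inner words have no common subsequence longer than $B/2+B/\rho=(1/2+\delta/8)B$.

\subsection*{Part 2}
Let $z$ have length $(1/2+\delta)TB$. Consider its substrings of length $(1/2+\delta/4)B$ that start right after a multiple of $\delta B/4$. We call these \emph{pieces}; there are at most $4T/\delta$ of them. If $z$ is embedded in a frame, then at least $\delta T$ inner words of the frame each receive at least $(1/2+\delta/2)B$ symbols. Each of these inner words receives a whole piece. Choosing one piece for each of them, we obtain a set of at least $\delta T$ pieces, assigned to distinct inner words in increasing order.

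If the sets of two labels share a piece, then the two inner words that receive it are equal, by Part 1. The shared pieces thus give a common subsequence of the two outer words, so there are fewer than $\eta T$ of them. If there were $L=8/\delta^2$ such labels, the union of their sets would have more than $L\delta T-L^2\eta T/2=4T/\delta$ pieces, which is impossible. \qed

\section{Proof of Lemma~\ref{lemm:dec}}\label{app:dec}
\subsection*{Part 1}
For $v\geq2$, a label agrees with at most one input. By (\ref{eq:labels}), at most $(8F/\delta^3)/(\delta F/k_v)=8k_v/\delta^4$ inputs are supported.

For $v=1$, the labels provide at most $8F/\delta^3$ pairs of a frame index and a Reed--Solomon symbol. A supported message agrees with at least $\delta^2F$ pairs, and two messages share fewer than $d$ pairs. If $L=16/\delta^5=16k_1/\delta^4$ messages were supported, there would be more than $L\delta^2F-L^2d/2\geq8F/\delta^3$ pairs, which is impossible.

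\subsection*{Part 2}
At least a fraction $\delta$ of the frames of the slot each receive at least $(1/2+2\delta)\Lambda$ symbols of the substring. Each such frame receives a whole probe within $y_{\leq u}$, so its label belongs to $\mathcal L(u)$. These labels agree with the candidate's input.

\subsection*{Part 3}
Suppose that $x$ and $x'$ are valid candidates with different messages, and let $u(t)$ and $u'(t)$ describe their embeddings. Put $\bar u(t)=\min\{u(t),u'(t)\}$. Let $t^*$ be the first time at which their level-$h$ tags differ, or $t^*=n$ if they never do. We first show that
\begin{equation}\label{eq:early}
\bar u(t)\leq t/2+6\delta n\qquad\text{for all }t\leq t^* .
\end{equation}

Let $s_0=0$. For $v\in[1:h]$, let $s_v$ be the first time $t\geq s_{v-1}$ at which the two lists of level-$v$ tags drawn so far differ, or $s_v=n$ if there is none. Then $t^*\leq s_h$. Consider a slot $(s,t]$ of level $v$ with $s_{v-1}\leq s$ and $t<s_v$. The candidates have different inputs $a\neq a'$ for this slot, yet their tags at time $t$ are equal. Thus they use the same key $r$, and $\psi_r(a)=\psi_r(a')$. We claim that
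\begin{equation}\label{eq:slot}
\bar u(t)-\bar u(s)<(1/2+3\delta)(t-s).
\end{equation}
By symmetry, assume that $\bar u(s)=u'(s)$. Since $\bar u(t)\leq u'(t)$, the output symbols in $[\bar u(s)+1:\bar u(t)]$ are all embedded in this slot of $x'$. Since $\bar u(t)\leq u(t)$, they lie in $y_{\leq u(t)}$. If (\ref{eq:slot}) failed, then $y_{\leq u(t)}$ would support $a'$ by Part 2, contradicting the validity of $x$.

Now fix $t\leq s_h$. The part of $[0,t]$ between $s_{v-1}$ and $s_v$ consists of slots satisfying (\ref{eq:slot}), together with at most two intervals of length at most $n/k_v$. On those intervals, $\bar u$ increases by at most one per bit. Summing over $v$ gives $\bar u(t)\leq t/2+3\delta n+\sum_vn/k_v$, and (\ref{eq:early}) follows.

Next, write $t^*=i^*n/k$. Each output symbol is embedded in some epoch $i$ of $x$ and some epoch $i'$ of $x'$, and both indices are nondecreasing along $y$. Split $y$ into three consecutive strings $y^{(1)}y^{(2)}y^{(3)}$. The first ends with the last symbol for which $i=i'\leq i^*$. The third consists of the symbols with $\min\{i,i'\}>i^*$.

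Let $i_1\leq i^*$ be the epoch in which $y^{(1)}$ ends, with $i_1=0$ if it is empty. By (\ref{eq:early}),
\begin{equation}\label{eq:y1}
|y^{(1)}|\leq i_1n/(2k)+6\delta n .
\end{equation}

The symbols of $y^{(2)}$ have $i\neq i'$ and $i_1\leq\min\{i,i'\}\leq i^*$. Group them by the pair $(i,i')$. If $i<i'$, then the two bands agree on the first $i-1$ tags, after which $x$ has $\bot$ and $x'$ has a tag. The case $i>i'$ is symmetric. Thus the candidate in the earlier epoch always has the smaller band. We apply Part 1 of Lemma~\ref{lemm:code} to each group, taking $z$ from this candidate. For a fixed value of $\min\{i,i'\}$, monotonicity implies that the same candidate is the earlier one in all the groups. The corresponding substrings $z$ are disjoint and lie in one epoch. Hence all the substrings $z$ have total length at most $(i^*-i_1+1)n/k$.

Finally, if $y^{(3)}$ is not empty, then the tags drawn at time $t^*$ differ, and all earlier level-$h$ tags agree. After $t^*$, every band of one candidate is therefore smaller than every band of the other. We apply Part 1 of Lemma~\ref{lemm:code} to $y^{(3)}$ as a single group, with $|z|\leq n-t^*$.

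There are at most $2k$ groups, and their substrings $z'$ have total length at most $2n$. Together with (\ref{eq:y1}), this gives
\begin{equation}
|y|\leq\frac{i_1n}{2k}+6\delta n+\frac{(i^*-i_1+1)n}{2k}+\frac{n-t^*}2+\frac n\rho+2kB
\leq\Big(\frac12+7\delta\Big)n+2kB .
\end{equation}
For large $n$, this contradicts $|y|\geq(1/2+8\delta)n$. \qed

\section{Proof of Theorem~\ref{theo:ach}}\label{app:ach}
\subsection{Achievability Proof}
We use the code of Subsection~\ref{sec:code}. Given a large length $n$, let $F$ be the largest multiple of $k_2$ with $F\Lambda\leq n$, and fill the last $o(n)$ positions with zeros. The decoder retains only the first $\lceil(1/2+8\delta)F\Lambda\rceil$ output symbols. These come from the frames, since $1-p\geq1/2+10\delta$. Truncation to a fixed length is a causal operation, so we may assume that $n=F\Lambda$ and $|y|\geq(1/2+8\delta)n$.

\emph{Encoding:} Draw the keys, compute the tags and the labels, and transmit the frames.

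\emph{Decoding:} Apply Definition~\ref{def:dec}. By Part 3 of Lemma~\ref{lemm:dec}, the decision is correct whenever the transmitted codeword, with its actual embedding, is valid.

\emph{Analysis of Probability of Error:} Fix the message and the jammer, and consider a slot $(s,t]$ of level $v$ with $t<n$. Its key affects only the bits after time $t$. Because the jammer is online, this key is independent of the slot's input and of $y_{\leq u(t)}$, jointly. By Part 1 of Lemma~\ref{lemm:dec}, at most $16k_v/\delta^4$ inputs are supported by $y_{\leq u(t)}$. Each of them, other than the true input, collides with the true input with probability at most $n_{v-1}/q_v$. By the union bound and (\ref{eq:q}), the error probability is at most
\begin{equation}
\sum_{v=1}^hk_v\cdot\frac{16k_v}{\delta^4}\cdot\frac{n_{v-1}}{q_v}\leq\xi\sum_{v=1}^h\frac1{k_v}\leq\xi .
\end{equation}

\emph{Complexity:} There are polynomially many labels, so the sets $\mathcal L(u)$ can be computed in polynomial time. For any candidate, some slot of level $1$ receives at least $(1/2+3\delta)n/k$ output symbols, so its message is supported by $y$ in that slot. Given $M$ points, the Guruswami--Sudan algorithm \cite{GS} lists in polynomial time all polynomials of degree less than $d$ that pass through more than $\sqrt{dM}$ of them. Since $\delta^2F>\sqrt{d\cdot8F/\delta^3}$, it finds all the supported messages.

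For each such message, we enumerate the $O(\log n)$ key bits and test the rightmost embedding of $y$. That embedding minimizes $u(t)$ for every $t$, so it is valid whenever any embedding is.

\subsection{Converse Proof}
Let $p\geq1/2$. The jammer picks a symbol by a fair coin, and attempts to keep exactly $\lceil n/2\rceil$ copies of it and nothing else. If its budget runs out, it keeps the remaining bits. With probability at least $1/2$, the output is $0^{\lceil n/2\rceil}$ or $1^{\lceil n/2\rceil}$. At any positive rate, the error probability is therefore at least $1/2-o(1)$. Hence $C_\xi(p)=0$ for $\xi<1/2$. \qed

\end{document}
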